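\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\def\itlog{\operatorname{itlog}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Julia's Equation in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the iterative logarithm of a cohomologically hyperbolic rational map at a unipotent fixed point diverges, and is even differentially transcendental over the ring of convergent power series. This covers all non-linear endomorphisms of projective space and all H\'enon maps. A version for families applies to the modified equations of numerical integrators.
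\end{abstract}

\maketitle

\section{Introduction and Main Results}

\noindent
In 1964, Baker~\cite{Baker} and Szekeres~\cite{Szekeres}, completing work of Erd\H{o}s and Jabotinsky~\cite{EJ}, determined which globally defined functions can be iterated continuously near a fixed point of multiplier~$1$. A germ $f(z)=z+O(z^2)$ is the time-one map of a unique formal vector field $\phi\,\partial_z$ with $\phi=O(z^2)$. The series $\phi$, the \emph{iterative logarithm} of~$f$, solves Julia's equation $\phi\circ f=f'\phi$. Among the functions meromorphic in the plane, it converges only for M\"obius transformations.

Aschenbrenner and Bergweiler~\cite{AB} went beyond divergence. For a non-linear entire function they showed that $\phi$ satisfies no algebraic differential equation with entire coefficients. They also excluded equations with coefficients in the ring $\C\{z\}$ of convergent series, provided that $f$ has finitely many singular values and that those different from $0$ lie in the immediate basin of~$0$. They asked whether this proviso is needed. In one variable such questions can be translated into the language of \'Ecalle--Voronin invariants; see \'Ecalle~\cite{Ecalle} and Casale~\cite{Casale}.

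In this paper we take up the problem in several variables, where no comparable classification is available. Call a fixed point $o$ of a map $F$ \emph{unipotent} if $F$ is holomorphic at $o$ and all eigenvalues of $DF(o)$ equal~$1$. In local coordinates $z=(z_1,\dots,z_n)$, the logarithm of the operator $g\mapsto g\circ F$ on $\C[[z]]$ is a formal vector field $X=\itlog(F)$. It satisfies
\begin{equation}\label{julia}
X\circ F=DF\cdot X .
\end{equation}
This vector field, also called the infinitesimal generator of $F$, is a basic tool of local dynamics~\cite{BCL}. Rib\'on~\cite{Ribon} constructed germs for which it diverges in all formal coordinates. Proving divergence for a \emph{given} map is a different matter. For the quadratic area-preserving H\'enon map it follows from the resurgent analysis of Gelfreich and Sauzin~\cite{GS}. We know of no earlier result that gives divergence, let alone differential transcendence, for all H\'enon maps or for all non-linear endomorphisms of~$\PP^2$.

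A series $g\in\C[[z]]$ is \emph{differentially algebraic over $\C\{z\}$} if its partial derivatives of all orders generate a field of finite transcendence degree over the fraction field of $\C\{z\}$. Otherwise it is \emph{differentially transcendental over $\C\{z\}$}. For $n=1$ this is the notion used in~\cite{AB}.

Let $F$ be a dominant rational self-map of a smooth complex projective variety $M$ of dimension $n\geq1$, and let $A$ be an ample class. The \emph{dynamical degrees} of $F$ are
\[
\lambda_p=\lim_{j\to\infty}\big((F^j)^*A^p\cdot A^{n-p}\big)^{1/j}\qquad(0\leq p\leq n).
\]
Following Guedj~\cite{Guedj}, one calls $F$ \emph{cohomologically hyperbolic} if one of them is strictly larger than all the others. Examples are the endomorphisms of $\PP^n$ of degree at least~$2$ and the birational maps of surfaces with $\lambda_1>1$, among them all H\'enon maps.

\begin{theorem}\label{thm1}
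Let $F$ be a cohomologically hyperbolic rational self-map of $M$ with a unipotent fixed point $o$, and let $X=\itlog(F)$. Then for every non-constant rational function $h$ on $M$ which is regular at $o$, the series $Xh$ is differentially transcendental over $\C\{z\}$. In particular, it diverges.
\end{theorem}

Thus in algebraic coordinates every component of $X$ is differentially transcendental. The fixed point need not be isolated or non-degenerate, and nothing is assumed about critical points. For $n=1$ the theorem covers all rational functions of degree at least~$2$.

A map with a rational first integral is never cohomologically hyperbolic, but it suffices to have hyperbolicity on the fibres.

\begin{theorem}\label{thm2}
Let $F$ be a rational self-map of $M$ with a unipotent fixed point $o$, and let $\pi\colon M\dashrightarrow Y$ be a dominant rational map with $\pi\circ F=\pi$. Suppose that the geometric generic fibre of $\pi$ is irreducible of positive dimension and that $F$ is cohomologically hyperbolic on it. Then the conclusion of Theorem~\ref{thm1} holds for all rational functions $h\notin\pi^*\C(Y)$ which are regular at~$o$.
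\end{theorem}

If $f_\tau$ is a numerical integrator with step size $\tau$, then the iterative logarithm of $(\tau,z)\mapsto(\tau,f_\tau(z))$ is $\tau$ times the modified vector field of backward error analysis \cite[Chapter~IX]{HLW}. Theorem~\ref{thm2} applies at every point to Euler's method for a polynomial vector field of degree at least $2$ whose top homogeneous part vanishes only at~$0$. It also applies to the St\"ormer--Verlet method for $\ddot q=p(q)$ with a non-linear polynomial~$p$.

Theorem~\ref{thm1} also rules out local integrability.

\begin{cor}
In the situation of Theorem~\ref{thm1}, let $n=2$ and suppose that $F$ preserves a non-zero meromorphic $2$-form near $o$. Then every $F$-invariant germ of a meromorphic function at $o$ is constant.
\end{cor}

Some hypothesis on the degrees is needed, since $(x,y)\mapsto(x,(1+x)y)$ has the convergent iterative logarithm $\log(1+x)\,y\,\partial_y$. Rationality matters as well. At the end of the paper we give an entire automorphism of $\C^3$ whose iterative logarithm is divergent but differentially algebraic. We do not treat the question of~\cite{AB} for transcendental functions of one variable, and we leave the following open.

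\begin{question}
If $F$ is rational with $\lambda_1>1$, must some component of $\itlog(F)$ be differentially transcendental over $\C\{z\}$?
\end{question}

Here is an outline of the proof. If $X$ is differentially algebraic, then a minimal system of equations for $X$ lifts $F$ to the time-one map of a holomorphic flow in $n+m$ variables (\S\ref{lift}). Since $F$ is rational, the projected trajectories continue along the positive real axis. Hartogs' phenomenon continues them to much larger domains, with bounds for their area (\S\ref{cont}). If $m=0$, we obtain entire curves which grow more slowly than hyperbolicity allows (\S\ref{conv}). If $m>0$, the Stokes phenomenon produces two different trajectories of small growth which agree at many integers, and this contradicts Jensen's formula (\S\ref{div}).

Several ingredients have precedents. Potential theory is applied to the convergence of formal series in~\cite{PM,Ribon}. Proposition~\ref{p2} rests on a cross theorem of Siciak's type~\cite{Siciak}, and the end of \S\ref{conv} is a growth argument familiar from difference equations~\cite{AHH}. Lemma~\ref{watson} is a quantitative form of the relative Watson lemma of~\cite{MR}. The idea that the Stokes phenomenon forces analytic transcendence is used in~\cite{RSS}.

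\subsection*{Conventions and notations}
The letter $N$ denotes a large integer, and $C$, $c$ denote positive constants independent of $N$ which may change from line to line. We write $N^{o(1)}$ for a positive sequence which, for each $\eta>0$, is eventually at most $N^\eta$, and $N^{-o(1)}$ for the reciprocal of such a sequence.

\section{Preliminaries}

\noindent
We first choose coordinates. We then quote two theorems, one on degrees and one on summability, and derive the consequences that we need.

\subsection{A chart}\label{chart}
Embed $M$ in $\PP^l$ so that $o=[1:0:\dots:0]$ and the functions $z_i=Z_i/Z_0$ $(1\le i\le n)$ are local coordinates in which $F_i(z)=z_i+\sum_{j>i}c_{ij}z_j+O(|z|^2)$. Put $a_i=2(n+i)$ and
\[
\beta(x)=(\e^{a_1},\e^{a_2}w_2,\dots,\e^{a_n}w_n),\qquad x=(\e,w)\in\C\times\C^{n-1}.
\]
If $z_j$ has weight $a_j$, then all monomials of $F_i-z_i$ have weight at least $a_i+2$. Hence $F$ lifts through $\beta$ to a map which is holomorphic near $\{\e=0\}$. We call it $F$ again. It has the form
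\[
F(\e,w)=\big(\e+O(\e^3),\,w+O(\e^2)\big),
\]
so it is tangent to the identity at each point $(0,w_0)$. Put $\sigma g=g\circ F$, $\delta_1=\e\partial_\e$ and $\delta_j=\partial_{w_j}$ for $j\geq2$. Then
\[
X=\log\sigma=\sum_{j=1}^n\xi_j\delta_j,\qquad \xi_j\in\e^2\C[w][[\e]].
\]
We write $F^t$ for the formal flow of $X$. At $(0,w_0)$, its Taylor coefficients of order $k$ are polynomials in $t$ of degree less than~$k$.

There is a holomorphic matrix $J\equiv I\bmod\e^2$ with $\delta_j\sigma=\sum_kJ_{kj}\sigma\delta_k$, and \eqref{julia} reads $\sigma\xi=J\xi$. By induction on the multi-index $\alpha$,
\begin{equation}\label{prolong}
\sigma(\delta^\alpha\xi_i)=\delta^\alpha\xi_i+\e^2\sum_{j,\ |\gamma|\leq|\alpha|}b_{\alpha i\gamma j}(x)\,\delta^\gamma\xi_j
\end{equation}
with holomorphic coefficients. The same holds for $\sigma^{-1}$.

\subsection{A result of Matsuzawa--Wang and Xie}
The following is proved in \cite[Section~3]{Xie}; see also \cite[Proposition~3.5]{MW}.

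\begin{theorem}\label{big}
Let $F$ be a cohomologically hyperbolic rational self-map of a projective variety over an algebraically closed field of characteristic $0$, with largest dynamical degree $\lambda_p$. Put $\mu=\lambda_p/\lambda_{p-1}$ and $\mu'=\lambda_{p+1}/\lambda_p$, where $\mu'=0$ if $p$ is the dimension. Let $A$ be ample, $A_j=(F^j)^*A$, and $0<c<1$. Then for large $q$ the class
\[
A_{2q}+(\mu\mu')^qA_0-(c\mu)^qA_q
\]
is big on a model on which $F^q$ and $F^{2q}$ are resolved.
\end{theorem}

Choosing $c>\max(1/\mu,\mu')$ and adding nef classes, we find $q$ such that $A_0+A_{2q}-4A_q$ is big.

Let $\Theta$ be the Fubini--Study form. The \emph{area} of a holomorphic map $\psi$ from a plane domain to $M$ is $\int\psi^*\Theta$. For a map defined on $|t|\leq r$ we use the characteristic
\[
T(r,\psi)=\int_{|t|<r}\log\frac r{|t|}\ \psi^*\Theta .
\]

\begin{lemma}\label{height}
Let $F$ be as in Theorem~\ref{thm1}. There are $q\geq1$, $C>0$ and a proper algebraic subset $\Sigma\subset M$ such that
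\[
4T(r,F^q\circ\psi)\leq T(r,\psi)+T(r,F^{2q}\circ\psi)+C+C\log^+\frac1{\dist(\psi(0),\Sigma)}
\]
for all $r>0$ and all maps $\psi$ holomorphic on $|t|\le r$ with $\psi(0)\notin\Sigma$.
\end{lemma}

\begin{proof}
On a smooth model $M^*\to M$, some multiple $k(A_0+A_{2q}-4A_q)$ has a section $s\neq0$. We may assume that $\|s\|\leq1$ in the metric induced by the Fubini--Study metric. Let $\Sigma$ consist of the image of $\{s=0\}$ and the points over which $M^*\to M$ is not an isomorphism. Then $\psi$ lifts to $M^*$, and the first main theorem gives
\[
k\big(T(r,\psi)+T(r,F^{2q}\circ\psi)-4T(r,F^q\circ\psi)\big)\geq\log\|s(\psi(0))\|.
\]
Now apply \L{}ojasiewicz's inequality.
\end{proof}

\subsection{A result of Braaksma}
Let $\hat y\in(\e\C[[\e]])^m$ be a formal solution of
\begin{equation}\label{ode}
\e^{b+1}y'=Q(\e,y),\qquad b\geq1,\quad Q\in\C\{\e,y\}^m .
\end{equation}
Braaksma~\cite{Braaksma} proved that $\hat y$ is multisummable; see also~\cite{RS}. With the definition of Malgrange and Ramis~\cite{MR}, this means the following. Sectors lie on the Riemann surface of the logarithm, and $\hat y_{<\nu}$ denotes a truncation of~$\hat y$.

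\begin{theorem}\label{braaksma}
There are $0<k_1<\dots<k_p<k_{p+1}=\infty$ with the following property. For all but finitely many directions $\vartheta$ modulo $2\pi$ there are open intervals $I_1\supset\dots\supset I_p$ centred at $\vartheta$, with $|I_i|>\pi/k_i$, and finite families $\mathcal Y_i$ of holomorphic functions on sectors covering $I_i$, such that:
\begin{enumerate}
\item[(i)] every member $y$ satisfies $|y(\e)-\hat y_{<\nu}(\e)|\leq(C\nu^{1/k_1}|\e|)^\nu$ for all $\nu\geq1$;
\item[(ii)] for $i<p$, any two members of $\mathcal Y_i\cup\mathcal Y_{i+1}$ differ by $O\big(\exp(-c|\e|^{-k_{i+1}})\big)$ where both are defined;
\item[(iii)] $\mathcal Y_p$ consists of a single function, the \emph{sum} of $\hat y$, and it solves \eqref{ode}.
\end{enumerate}
\end{theorem}

Suppose that $\hat y$ diverges. Then the sums cannot glue to a function on a punctured disc, so there are two distinct sums $y^+$, $y^-$ defined near a common ray. On this ray, Gronwall's inequality and (i) give
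\begin{equation}\label{jump}
\exp(-C|\e|^{-b})\leq|y^+(\e)-y^-(\e)|\leq\exp(-c|\e|^{-k_1})\quad\text{for small }\e .
\end{equation}

\subsection{Functions which are small on a divergent solution}\label{small}
We keep a divergent solution $\hat y$ of \eqref{ode}, and consider sequences $f=(f_N)$ indexed by an infinite set of positive integers. Call $f$ \emph{admissible} if $f_N$ is holomorphic and bounded by $N^{o(1)}$ on a ball of radius $N^{-o(1)}$ about $0\in\C^{1+m}$. The admissible sequences form a ring which is closed under partial derivatives. Write
\[
f_N(\e,\hat y(\e))=\sum_kc_{N,k}\,\e^k .
\]
An admissible sequence is \emph{negligible} if there is $\delta>0$ such that $|c_{N,k}|\leq\exp(-N^\delta)$ for $k\leq N^\delta$ and large $N$. It is \emph{substantial} if $|c_{N,k}|\geq\exp(-N^{o(1)})$ for some $k=k_N\leq N^{o(1)}$. An admissible sequence which is not negligible has a substantial subsequence.

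Let $f$ be admissible, $y\in\bigcup_i\mathcal Y_i$, $0<\kappa<k_1$ and $a>0$. For large $N$ we have
\begin{equation}\label{gevrey}
\Big|f_N(\e,y(\e))-\sum_{k<\nu}c_{N,k}\e^k\Big|\leq\big(N^{o(1)}\nu^{1/k_1}|\e|\big)^\nu\leq|\e|^{c\nu}
\end{equation}
whenever $|\e|\leq N^{-a}$ and $1\leq\nu\leq2|\e|^{-\kappa}$. To see this, replace $y$ by $\hat y_{<\nu}$ using (i), and apply Cauchy's estimates on a disc of radius $N^{-o(1)}\nu^{-1/k_1}$.

\begin{lemma}\label{watson}
Let $f$ be negligible and let $y$ be a sum of $\hat y$. For every $\kappa>0$ and every compact interval $I\subset I_p$ there is $\delta>0$ such that, for each $a>0$ and large $N$,
\begin{equation}\label{decay}
|f_N(\e,y(\e))|\leq\exp(-|\e|^{-\kappa})+\exp(-N^\delta)\qquad(|\e|\leq N^{-a},\ \arg\e\in I).
\end{equation}
\end{lemma}

The point is that $\delta$ does not depend on $a$.

\begin{proof}
Say that $\mathcal Y_i$ has \emph{exponent} $\kappa$ if the assertion holds for this $\kappa$, the members of $\mathcal Y_i$ and all compact intervals $I\subset I_i$. By \eqref{gevrey} with $\nu=\lceil\min(|\e|^{-\kappa},N^\delta)\rceil$, the family $\mathcal Y_1$ has every exponent below $k_1$. By (ii), if $\mathcal Y_i$ has every exponent below $k_{i+1}$, then so does $\mathcal Y_{i+1}$. It remains to show that if $\mathcal Y_i$ has every exponent below $k_i$, then it has every exponent below $k_{i+1}$.

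Let $\pi/|I_i|<\alpha<\kappa<k<k_{i+1}$ and suppose that $\mathcal Y_i$ has exponent $\kappa$. Take a compact interval $I\subset I_i$ with $|I|\geq\pi/\alpha$, and the corresponding $\delta$. For $r\leq N^{-a}$ put
\[
L=\min(r^{-k},N^\delta),\qquad s=L^{-1/\kappa}.
\]
We estimate the functions $f_N(\e,y(\e))$, $y\in\mathcal Y_i$, for $|\e|=r$. If $s\geq r$, then $L=N^\delta$, and \eqref{decay} bounds them by $2\exp(-N^\delta)$.

Suppose $s<r$. The differences of these functions are at most $N^{o(1)}\exp(-c|\e|^{-k_{i+1}})$. Subtract the Cauchy--Heine integrals of the differences along radii of length $4r$, using a root of $\e$ as the variable if $I$ is long. This changes the functions by at most $\exp(-r^{-k})$ and yields a single holomorphic function $g$ on $\{|\e|\leq2r,\ \arg\e\in I\}$. (For $i=p$ nothing has to be subtracted.) We have $|g|\leq N^{o(1)}$ throughout, and $|g|\leq3e^{-L}$ for $|\e|=s$. At points with $|\e|=r$ and argument in a compact subset of the interior of $I$, the harmonic measure of the arc $|\e|=s$ is at least $c(s/r)^\alpha$. At these points, therefore,
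\[
|g|\leq N^{o(1)}\exp\big(-cL^{1-\alpha/\kappa}r^{-\alpha}\big).
\]
Considering the two possible values of $L$, we see that $\mathcal Y_i$ has every exponent below
\[
k(1-\alpha/\kappa)+\alpha=\kappa+(k-\kappa)(1-\alpha/\kappa).
\]
Finitely many repetitions bring the exponent as close to $k$ as we wish.
\end{proof}

\begin{lemma}\label{two}
There are an infinite set $\mathcal N$ of integers and, for $N\in\mathcal N$, numbers $S=S_N$ with $\log N\leq S\leq N^{o(1)}$ and points $\zeta_N=(\e_N,y_N)$, $\zeta_N'=(\e_N,y_N')$ such that
\[
|\e_N|\geq\tfrac12N^{-6},\qquad|\zeta_N|+|\zeta'_N|=O(N^{-6}),\qquad|y_N-y_N'|\geq e^{-S},
\]
and such that every negligible sequence $(f_N)_{N\in\mathcal N}$ satisfies
\[
|f_N(\zeta_N)|+|f_N(\zeta_N')|=O(e^{-KS})\qquad\text{for every }K>0 .
\]
\end{lemma}

\begin{proof}
We first note that if $g$ is substantial and $a>0$, then there are points $\e_N$ on the ray of \eqref{jump} with
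\begin{equation}\label{subst}
\tfrac12N^{-a}\leq|\e_N|\leq N^{-a},\qquad|g_N(\e_N,y^+(\e_N))|\geq\exp(-N^{o(1)}).
\end{equation}
Indeed, let $c_{N,k}$ be the coefficient in the definition. Choose $\nu\le N^{o(1)}$ such that $\nu/(1+k+|\log|c_{N,k}||)\to\infty$. On the segment in question, the polynomial in \eqref{gevrey} has maximum modulus at least $C^{-\nu}N^{-ak}|c_{N,k}|$. This dominates the error $N^{-ac\nu}$.

Choose $\mathcal N$ and negligible sequences $f_1,\dots,f_r$ indexed by $\mathcal N$ such that some $r\times r$ minor $J$ of $(\partial f_i/\partial y_k)$ is substantial, with $r$ as large as possible. We allow $r=0$ and $J=1$. After renumbering, $J$ involves the variables $y_1,\dots,y_r$.

We claim that $r<m$. Otherwise put $f=(f_1,\dots,f_m)$, and take $\delta$ from Lemma~\ref{watson} for $\kappa=b+1$, for all $f_i$ and both sums $y^\pm$. Choose $a$ with $ab<\delta$, and $\e_N$ as in \eqref{subst} with $g=J$. By Taylor's formula and \eqref{jump}, at $\e=\e_N$ we have
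\[
|f(\e,y^+)-f(\e,y^-)|\geq\exp(-N^{o(1)})\,|y^+-y^-|\geq\exp(-CN^{ab}).
\]
This contradicts \eqref{decay}.

We can therefore define vector fields $D=D_N$ with admissible coefficients by
\[
Df=\det\frac{\partial(f_1,\dots,f_r,f)}{\partial(y_1,\dots,y_{r+1})}.
\]
They satisfy $D\e=0$ and $Dy_{r+1}=J$. By the maximality of $r$, the operator $D$ maps negligible sequences to negligible sequences.

Take $\e_N$ from \eqref{subst} with $g=J$ and $a=6$, and put $\zeta_N=(\e_N,y^+(\e_N))$. Choose $S$ with $14\log N\leq S\leq N^{o(1)}$ and $|J(\zeta_N)|\geq e^{-S/4}$. The trajectory of $D$ through $\zeta_N$ exists on a time disc of radius $N^{-o(1)}$. Let $\zeta_N'$ be its point at time $e^{-S/2}$. Then $|\zeta'_N|=O(N^{-6})$ and
\[
|y_N-y_N'|\geq e^{-3S/4}-N^{o(1)}e^{-S}\geq e^{-S}.
\]
If $f$ is negligible, then by Lemma~\ref{watson} each $D^jf_N(\zeta_N)$ is $O(\exp(-N^{\delta_j}))$ for some $\delta_j>0$. Taylor's formula along the trajectory, with a remainder of fixed order greater than $2K$, completes the proof.
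\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\noindent
In \S\S\ref{lift}--\ref{div} we assume that \emph{all} components of $X$ are differentially algebraic over $\C\{z\}$, and we derive a contradiction. The theorem is reduced to this case in \S\ref{single}.

\subsection{Lifting $F$ to a flow}\label{lift}
Let $U\subset\C^{n-1}$ be a polydisc, which we shall shrink finitely many times. Put $R=\OO(U)[[\e]]$. Let $\OO_m$ be the ring of germs of holomorphic functions of $(\e,w,y)\in\C\times\C^{n-1}\times\C^m$ along $\{0\}\times U\times\{0\}$. Let $\mathcal L\subset R[1/\e]$ be the $\OO_0[1/\e]$-module spanned by $1$ and all $\delta^\alpha\xi_i$. It is stable under the $\delta_j$ and, by \eqref{prolong}, under $\sigma^{\pm1}$.

A \emph{frame} is a tuple $\hat y\in(\mathcal L\cap\e R)^m$ such that the image of the evaluation map
\[
\OO_m[1/\e]\to R[1/\e],\qquad g\mapsto g(\hat y):=g(x,\hat y(x)),
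\]
contains $\mathcal L$. To \emph{refine} a tuple $\hat y$ means to replace it by $\hat y'$, where $\hat y=\hat y_{\leq L}+\e^L\hat y'$ and $L$ is large. A refinement of a frame is a frame. We use two elementary facts about $g\in\OO_m[1/\e]$.
\begin{enumerate}
\item[(A)] If $g(\hat y)\in\e^kR$, then the substitution $y=\hat y_{\leq L}+\e^Ly'$ turns $g$ into an element of $\e^k\OO_m$ for all large $L$.
\item[(B)] If $g(\hat y)\in R$ and all $\partial g/\partial y_k$ lie in $\OO_m$, then $g\in\OO_m$.
\end{enumerate}

Frames exist. Indeed, let $\mathcal K_r$ be the field generated over $\OO_0$ by the $\delta^\alpha\xi_i$ with $|\alpha|\leq r$. By assumption some $\mathcal K_{r+1}$ is algebraic over $\mathcal K_r$. Differentiating minimal polynomials shows that $\mathcal K_{r+1}$ is then stable under the $\delta_j$. Hence, if $\hat y$ lists its generators, we have $\mathcal L\subset\OO_0[1/\e][\hat y,1/g(\hat y)]$ for some polynomial $g$. After shrinking $U$, the series $g(\hat y)$ is a power of $\e$ times a unit of $R$. By (A), a refinement of $\hat y$ is a frame.

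Choose $U$ and a frame with $m$ minimal. \emph{Then evaluation is injective}, for every frame of length $m$ over any polydisc. Suppose not. By Taylor's formula, a non-zero $g$ has some $y$-derivative with non-zero evaluation. So there is $g$ such that $g(\hat y)=0$ while some $(\partial g/\partial y_k)(\hat y)$ is non-zero. Let $\nu$ be the least $\e$-order of these derivatives, attained for $k=m$, say. Shrink $U$ so that the corresponding leading coefficient has no zeros, and refine. By (A) and (B), the function $\e^{-L-\nu}g$ lies in $\OO_m$, and its derivative with respect to $y_m'$ is a unit. The implicit function theorem expresses $\hat y_m'$ holomorphically in terms of $x,\hat y_1',\dots,\hat y'_{m-1}$. This contradicts minimality.

We may thus regard $\OO_m[1/\e]$ as a subring of $R[1/\e]$. It contains the $\xi_j$ and is stable under the $\delta_j$. Hence the $\delta_j$ and $X$ act on it as meromorphic vector fields in the variables $(x,y)$, tangent to the formal graph $y=\hat y(x)$. Let $V$ be the vector field induced by $X$.

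\begin{prop}\label{p1}
The polydisc and the minimal frame can be chosen so that the $\xi_j$ and $V$ are holomorphic and vanish on $\{0\}\times U\times\{0\}$, and so that at each point of this set the flow $G_t$ of $V$ has the following properties.
\begin{enumerate}
\item[(i)] $G_t(x,\hat y(x))=\big(F^t(x),\hat y(F^t(x))\big)$ as formal series.
\item[(ii)] $G=G_1$ has $x$-component $F(x)$ and is tangent to the identity.
\end{enumerate}
\end{prop}

\begin{proof}
For $m=0$ this is clear, so let $m\geq1$. Let $\mathcal B$ be the union of the rings $\OO_m[1/\e]$ belonging to all refinements of the frame. By (A), $\sigma$ is an automorphism of~$\mathcal B$. Let $\mathcal M$ be the field of meromorphic functions on $U$, and let $\Omega$ be the vector space over $\mathcal M((\e))$ with basis $\dd y_1,\dots,\dd y_m$. By injectivity, the formula
\[
\dd g=\sum_k\frac{\partial g}{\partial y_k}(\hat y)\,\dd y_k
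\]
defines a derivation $\mathcal B\to\Omega$, where $\dd y'=\e^{-L}\dd y$ for a refinement. By the chain rule, $\Omega$ carries a flat connection $\nabla$ and a semilinear automorphism $\sigma$ with
\[
\nabla_{\delta_j}\dd g=\dd(\delta_jg),\qquad\sigma(\dd g)=\dd(\sigma g).
\]
Since $\dd$ vanishes on $\OO_0$, we have
\begin{equation}\label{equiv}
\sigma\nabla_v\sigma^{-1}=\nabla_{\sigma v\sigma^{-1}}\qquad\text{for }v\in\textstyle\sum_j\mathcal M((\e))\,\delta_j .
\end{equation}

For large $r$, the elements $\dd(\delta^\alpha\xi_i)$ with $|\alpha|\leq r$ span an $\mathcal M[[\e]]$-lattice $\Lambda_0$ in $\Omega$. By \eqref{prolong}, $(\sigma-1)\e^k\Lambda_0\subset\e^{k+2}\Lambda_0$ for all $k$. So $\log\sigma$ and $\sigma^t$ are defined on $\Omega$, and to each order in $\e$ the operator $\sigma^t$ is polynomial in $t$. Thus \eqref{equiv} holds with $\sigma^t$ in place of $\sigma$, and differentiation at $t=0$ gives
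\[
[\log\sigma,\nabla_v]=\nabla_{[X,v]}=[\nabla_X,\nabla_v].
\]
Both $\nabla_X$ and $\log\sigma$ satisfy the Leibniz rule with respect to $X$. Hence $\theta=\nabla_X-\log\sigma$ is a linear endomorphism of $\Omega$ which commutes with $\sigma$ and with all $\nabla_v$. The coefficients of its characteristic polynomial are annihilated by all $\delta_j$, so they lie in~$\C$. Therefore $\Lambda=\sum_{i<m}\theta^i\Lambda_0$ is a lattice with
\begin{equation}\label{lattice}
(\sigma-1)\Lambda\subset\e^2\Lambda,\qquad\nabla_X\Lambda\subset\Lambda .
\end{equation}
The lattices $\e^k\Lambda$ have the same properties.

By truncating a basis of $\Lambda$ and shrinking $U$, we obtain a basis $a\,\dd y$ with $a\in\mathrm{GL}_m(\OO_0[1/\e])$. For large $k$, a refinement of $\e^ka\hat y$ is a frame. So we may assume that $\dd y_1,\dots,\dd y_m$ is a basis of a lattice $\Lambda$ satisfying \eqref{lattice}. This persists under refinement, so by (A) we may also assume that $\xi_j\in\e^2\OO_m$. For $g_k=Vy_k$ we then have
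\[
\dd g_k=\nabla_X\dd y_k+\sum_j(\delta_j\hat y_k)\,\dd\xi_j\in\Lambda .
\]
Refine once more, so that all $\partial g_k/\partial y_i$ become holomorphic. Now
\[
Vy_k'=\e^{-L}\Big(g_k-\sum_j\xi_j\,\delta_j(\hat y_k)_{\leq L}\Big)-L\xi_1y_k'
\]
has holomorphic $y'$-derivatives, and its evaluation $X\hat y_k'$ lies in $\e R$. By (B), $V$ is holomorphic and vanishes on $\{0\}\times U\times\{0\}$.

Evaluation intertwines $V$ and $X$. Exponentiating on jets of finite order gives~(i). By (i) and injectivity, the $x$-component of $G$ is $F(x)$. Also by (i), $DG$ is the identity on the tangent space of the formal graph. It is the identity in the $y$-directions because $\dd(y\circ G)=\sigma\,\dd y\equiv\dd y\bmod\e^2\Lambda$. This proves (ii).
\end{proof}

\subsection{Continuation of the trajectories}\label{cont}
Fix $w_0\in U$ and take $(0,w_0,0)$ as the origin for $\zeta=(x,y)$. Put
\[
P(\zeta)=\beta(x)\in M,\qquad\Phi(t,\zeta)=P(G_t\zeta).
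\]
Represent $F$ by a tuple $\widetilde F$ of homogeneous polynomials of degree $d\geq2$ which does not vanish over $o$ and satisfies $\|\widetilde F(Z)\|\leq\|Z\|^d$. For $z$ near $o$, let $\tilde z\in\C^{l+1}$ be the lift with $Z_0=1$. Choose a coordinate neighbourhood $B$ of $o$ on which $\|\tilde z\|\leq2$ and $\|\widetilde F(\tilde z)\|\geq c$. On $B$ define
\[
\ell_N(z)=\sum_{j=0}^{2N}(2d)^{-j}\log\frac1{\|\widetilde F^j(\tilde z/4)\|}.
\]
All terms are positive and plurisuperharmonic, and $\ell_N\geq\log2$. If $F^j(z)\in B$ for $0\le j\leq2N$, then $\ell_N(z)\leq C$. In particular $\ell_\infty=\lim\ell_N$ is finite at $o$, and hence almost everywhere.

Choose a ball $\BB$ about the origin such that $\Phi$ is holomorphic with values in $B$ for $|t|\leq5$ and $\zeta\in\overline\BB$. For $1\leq L\leq\log N$, let $\mathcal U$ be the open set of all $\zeta$ whose trajectory $G_t\zeta$ exists and stays in $\BB$ for $|t|\leq2Ne^L$. Let $\omega=\omega_{N,L}$ be the least plurisuperharmonic function on $\BB$ with $\omega\geq0$ and $\omega\geq1$ on $\mathcal U$. Finally, consider the ellipses
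\[
E_\lambda=\{t:\ |t|+|t-2N|<2N\cosh\lambda\}.
\]

\begin{prop}\label{p2}
For large $N$ and every $\zeta\in\BB$, the germ $\Phi(\cdot,\zeta)$ extends to a holomorphic map $E_{L\omega(\zeta)}\to M$ of area at most $e^{CN}\ell_N(P\zeta)$. Here $C$ is independent of $L$ and $\zeta$.
\end{prop}

\begin{proof}
Put $\eta=1/N$, and for $k=1,2$ let
\[
\mathcal D_k=(E_{k\eta}\times\BB)\cup(E_{L+k\eta}\times\mathcal U),\qquad
\widehat{\mathcal D}_k=\{(t,\zeta):\zeta\in\BB,\ t\in E_{L\omega(\zeta)+k\eta}\}.
\]
The $E_\lambda$ are the sublevel sets of the Green function of $[0,2N]$ with pole at infinity, so $\widehat{\mathcal D}_k$ is pseudoconvex. It is also contractible. Every holomorphic function on $\mathcal D_k$ extends to $\widehat{\mathcal D}_k$. Indeed, expand it as $\sum_ja_j(\zeta)\cosh j\vartheta$, where $t=N(1+\cosh\vartheta)$. The regularized upper limit of $j^{-1}\log|a_j|$ is at most $-k\eta$ on $\BB$ and at most $-L-k\eta$ on $\mathcal U$. Hence it is at most $-L\omega-k\eta$, and Hartogs' lemma gives the extension.

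The ellipse $E_{2\eta}$ is covered by the discs $|t-j|<3$, $0\leq j\leq2N$. The formula
\begin{equation}\label{forward}
\Phi(j+t,\zeta)=F^j(\Phi(t,\zeta))
\end{equation}
extends $\Phi$ meromorphically to $E_{2\eta}\times\BB$; the definitions agree on overlaps since they do so near $\zeta=0$. On $E_{L+2\eta}\times\mathcal U$ the map $\Phi$ is holomorphic with values in $B$. Meromorphic functions extend to the envelope of holomorphy~\cite{KS}, so $\Phi$ extends to $\widehat{\mathcal D}_2$. There we write $\Phi=[f_0:\dots:f_l]$, where $f$ is holomorphic and its zero set has codimension at least $2$. We may assume that $f_0(0,\zeta)=1$.

Let $\Delta=\{t:|t|+|t-1|<\cosh\eta\}$, and let $\chi$ map the unit disc conformally onto $\Delta$ with $\chi(0)=0$. If $\tau\in E_\lambda$, then $\tau\overline\Delta\subset E_{\lambda+\eta}$ by the triangle inequality. Hence
\[
u(\tau,\zeta)=\frac1{2\pi}\int_0^{2\pi}\log\|f(\tau\chi(e^{i\vartheta}),\zeta)\|\,d\vartheta
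\]
is plurisubharmonic on $\widehat{\mathcal D}_1$. Let $g_\tau$ be the Green function of $\tau\Delta$ with pole $0$. Jensen's formula gives
\begin{equation}\label{jensen}
u(\tau,\zeta)\geq\log\|f(0,\zeta)\|+\int_{\tau\Delta}g_\tau\ \Phi(\cdot,\zeta)^*\Theta .
\end{equation}
Equality holds if $f(\cdot,\zeta)$ has no zeros, which is the case for almost every $\zeta$. The first term on the right lies in $[0,\log2]$.

We claim that
\begin{equation}\label{ubound}
u<e^{CN}\,\ell_N\circ P
\end{equation}
on $\mathcal D_1$. For $\zeta\in\mathcal U$ we have $u\leq\log2$, because $\Phi$ takes values in $B$. For general $\zeta$, Jensen's formula applied to \eqref{forward} on $|t|\leq5$ bounds the area of $\Phi(\cdot,\zeta)$ on $|t-j|<3$ by $C(2d)^j\ell_N(P\zeta)$. For $\tau\in E_\eta$ we have $g_\tau(t)\leq\log(3N/|t|)$, and $\Phi(\cdot,\zeta)^*\Theta$ has bounded density on $|t|\leq1$. This gives the bound almost everywhere on $\mathcal D_1$. Since $u-e^{CN}\ell_N\circ P$ is plurisubharmonic, the claim follows after increasing~$C$.

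Consider the subset of $\widehat{\mathcal D}_1$ where \eqref{ubound} holds. Its component containing $\mathcal D_1$ is pseudoconvex, and every holomorphic function on this component extends to $\widehat{\mathcal D}_1$. Hence \eqref{ubound} holds on all of $\widehat{\mathcal D}_1$.

Finally, $g_1\geq e^{-CN}$ on $\{|t|+|t-1|<\cosh(\eta/2)\}$. This follows by substituting $t=(1+\cosh\vartheta)/2$ and comparing with the Green function of the strip $|\operatorname{Re}\vartheta|<\eta$. So \eqref{jensen} and \eqref{ubound} bound the area on $|t-\tau|<|\tau|\eta^2/16$ by $e^{CN}\ell_N(P\zeta)$, for each $\tau\in E_{L\omega(\zeta)}$. The unit disc and at most $N^C$ such discs cover $E_{L\omega(\zeta)}$.
\end{proof}

\subsection{The case $m=0$}\label{conv}
Here $V=X$ vanishes to second order at the origin. Take $L=\log N$. Then $\mathcal U$ contains the ball of radius $cN^{-2}$. If $\rho$ is the radius of $\BB$, then for fixed $\zeta\ne0$ and large $N$ we get
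\[
L\omega(\zeta)\geq\lambda:=\tfrac13\log(\rho/|\zeta|).
\]
For almost every $\zeta$ we have $\ell_\infty(P\zeta)<\infty$ and $P\zeta\notin\Sigma$, and $\psi=\Phi(\cdot,\zeta)$ is not constant. The ellipse $E_\lambda$ contains the disc $|t|<N(\cosh\lambda-1)$. So by Proposition~\ref{p2}, $\psi$ extends to $\C$ and
\begin{equation}\label{slow}
\limsup_{r\to\infty}\frac{\log T(r,\psi)}r\leq\frac C{\cosh\lambda-1}.
\end{equation}

On the other hand, $F^j(\psi(t))=\psi(t+j)$. By inclusion of discs, every non-constant entire curve satisfies $T(r,\psi(\cdot+a))\leq(1+o(1))\,T(r+|a|,\psi)$. Hence Lemma~\ref{height} gives
\[
T(r+2q,\psi)\geq(2-o(1))\,T(r-q,\psi).
\]
So the left side of \eqref{slow} is at least $(\log2)/(3q)$. For small $\zeta$ this is a contradiction.

\subsection{The case $m\geq1$}\label{div}
Choose $b\geq1$ so large that the vector fields $H_j$ induced by $\e^b\delta_j$ are holomorphic and vanish for $\e=0$. For $s$ in the closed unit polydisc of $\C^n$ put
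\[
h_s=\exp(s_1H_1)\circ\dots\circ\exp(s_nH_n).
\]
These maps preserve the formal graph, and their $x$-components depend only on $x$.

The set of $w$ for which $\hat y(\e,w)$ diverges is dense in $U$. Otherwise Baire's theorem would make $\hat y$ holomorphic near some point $(0,w)$, contrary to injectivity. Moreover, at a general point $(0,w)$, the pullback under $\beta$ of a non-zero germ vanishing on $\Sigma$ is a power of $\e$ times a unit. So we can choose $w_0$ such that $\hat y(\e,w_0)$ diverges and
\begin{equation}\label{away}
\dist(\beta(x),\Sigma)\geq|\e|^C\qquad\text{near }(0,w_0).
\end{equation}
The series $\hat y(\e,w_0)$ solves the equation of the form \eqref{ode} given by $H_1$. We apply Lemma~\ref{two} and regard $\zeta_N$, $\zeta_N'$ as points of the slice $w=w_0$. From now on $N\in\mathcal N$, and $\mathcal U$ and $\omega$ are formed with $L=1$. Estimates are uniform in~$s$.

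\medskip
\emph{Step 1.} Put $\gamma_N(\e)=(\e,w_0,\hat y_{<N}(\e,w_0))$. We show that for suitable $C_1$, $C_2$,
\begin{equation}\label{balls}
\mathcal U\text{ contains the ball of radius }e^{-C_1N}\text{ about }G^ih_s\gamma_N(\e)
\end{equation}
whenever $0\leq i\leq N$ and $|\e|\leq N^{-C_2}$.

Let $c_0=1+1/k_1$. By Theorem~\ref{braaksma}(i), the map $G_th_s\gamma_N(\e)$ is holomorphic and $O(\e)$ for $|t|\leq1$ and $|\e|\leq N^{-c_0}$. Let $\Pi(t,\e)=\sum_{0<k<N}p_k(t)\e^k$ be its Taylor polynomial in~$\e$. By Proposition~\ref{p1}(i), $p_k$ is a polynomial of degree at most $k$. Hence $|p_k(t)|\leq(8N^{c_0+1})^k$ for $|t|\leq8N$.

For $|t|\leq7N$ and $|\e|\leq N^{-c_0-2}$ it follows that $\Pi=O(1/N)$ and that $\partial_t\Pi-V(\Pi)$ is bounded. The latter function vanishes to order $N$ at $\e=0$. So it is $O(N^{-N})$ for $|\e|\leq N^{-c_0-3}$, and so is $\Pi(0,\e)-h_s\gamma_N(\e)$. Gronwall's inequality now gives~\eqref{balls}.

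\medskip
\emph{Step 2.} We show that for each $K>0$ and large $N$,
\begin{equation}\label{wide}
N\omega(G^jh_s\zeta)\geq KS\qquad\text{for }\zeta\in\{\zeta_N,\zeta_N'\},\ |j|\leq2N^2\text{ and all }s.
\end{equation}
Since $G$ is tangent to the identity, $G^j$ is defined on the ball of radius $c/(|j|+1)$ and at most doubles norms there. So the points in \eqref{wide} are $O(N^{-6})$. Their $\e$-coordinates have modulus at least $cN^{-6}$.

Suppose that \eqref{wide} fails for infinitely many $N$, at points $\zeta^*=G^jh_s\zeta$. Put $C_3=(n+m)C_1+2$. As in~\cite{Demailly}, the Ohsawa--Takegoshi theorem~\cite{OT} gives holomorphic functions $f_N$ on $\BB$ with
\[
\int_\BB|f_N|^2e^{2C_3N\omega}\leq1,\qquad|f_N(\zeta^*)|\geq c\,e^{-C_3N\omega(\zeta^*)}\geq c\,e^{-C_3KS}.
\]
For the other $N$ put $f_N=0$. By the mean value inequality, the $f_N$ are uniformly bounded on $\frac12\BB$, and $|f_N|\leq e^{-N}$ at the centres of the balls in \eqref{balls}. By Cauchy's estimates, for any choice of $0\leq i_N\leq N^{o(1)}$ the restrictions of $f_N\circ G^{i_N}\circ h_s$ to $w=w_0$ form a negligible sequence.

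Put $\nu=\lceil(C_3K+1)S/\log N\rceil\leq N^{o(1)}$. Applying Lemma~\ref{two} with the worst choice of $i_N<\nu$, we find
\[
|f_N(G^ih_s\zeta)|\leq N^{-5\nu}\qquad(0\leq i<\nu).
\]
Let $p(i)$ be the value at $h_s\zeta$ of the Taylor polynomial of $f_N\circ G^i$ of degree $\nu-1$. As $G$ is tangent to the identity, $p$ is a polynomial in $i$ of degree less than $\nu$. Also
\[
|f_N(G^ih_s\zeta)-p(i)|\leq\big(C(|i|+1)N^{-6}\big)^\nu\qquad(|i|\leq2N^2).
\]
Thus $|p(i)|\leq2N^{-5\nu}$ for $0\leq i<\nu$. Newton's interpolation formula gives $|p(j)|\leq2N^{-2\nu}$. Hence $|f_N(\zeta^*)|\leq N^{-\nu}\leq e^{-(C_3K+1)S}$, a contradiction.

\medskip
\emph{Step 3.} Fix $K$ and put $W=KS$. The constants below do not depend on $K$. Let $\zeta$ be $h_s\zeta_N$ or $h_s\zeta_N'$, and put
\[
\psi_j(t)=\Phi(t,G^j\zeta)=\Phi(N+t,G^{j-N}\zeta)\qquad(|j|\leq N^2).
\]
The ellipse $E_\lambda$ contains the disc $|t-N|\leq N\lambda$. By \eqref{wide} and Proposition~\ref{p2}, $\psi_j$ extends to $|t|\leq W$. The relevant orbits stay in $B$, so $\ell_N\le C$ at these points, and $T_j:=T(W,\psi_j)\leq e^{CN}$. Since $\psi_{j+q}=F^q\circ\psi_j$, Lemma~\ref{height} and \eqref{away} give
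\[
T_j\leq\tfrac12\max(T_{j-q},T_{j+q})+C\log N .
\]
Iterating this $\lfloor N^2/q\rfloor$ times, we obtain $T_0\leq C\log N$.

For $1\leq i\leq n$ the function
\[
g(t)=z_i\big(\Phi(t,h_s\zeta_N)\big)-z_i\big(\Phi(t,h_s\zeta_N')\big)
\]
is therefore meromorphic on $|t|\leq W$, with Nevanlinna characteristic at most $C\log N$. The points $h_s\zeta_N$ and $h_s\zeta'_N$ have the same $x$-component. So by Proposition~\ref{p1}(ii), $g$ vanishes at all integers of the disc. As $\sum_{0<|j|<W}\log(W/|j|)\geq W$ for large $W$, Jensen's formula yields $|g'(0)|\leq N^Ce^{-W}$. Now
\[
g'(0)=\sum_j\big(\xi_j(h_s\zeta_N)-\xi_j(h_s\zeta_N')\big)\,\delta_j(z_i\circ\beta),
\]
and the matrix $(\delta_j(z_i\circ\beta))$ has an inverse of size $O(|\e|^{-C})$. Hence
\[
|\xi_j(h_s\zeta_N)-\xi_j(h_s\zeta_N')|\leq N^Ce^{-W}\qquad\text{for all $j$ and $s$}.
\]
By Cauchy's estimates in $s$, each of the functions $H_n^{\alpha_n}\cdots H_1^{\alpha_1}\xi_j$ takes values at $\zeta_N$ and $\zeta_N'$ which differ by $O(N^Ce^{-W})$. Together with $1$, these functions span $\mathcal L$ over $\OO_0[1/\e]$, and the coordinates $y_k$ belong to $\mathcal L$. We conclude that
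\[
e^{-S}\leq|y_N-y_N'|\leq N^Ce^{-KS}.
\]
Since $S\geq\log N$, this is false for $K>C+1$. Thus some component of $X$ is differentially transcendental over $\C\{z\}$.

\subsection{Passing to a single function}\label{single}
Let $h$ be as in the theorem, and suppose that $Xh$ is differentially algebraic. The functions $h\circ F^j$, $j\geq0$, generate the function field of a smooth projective variety $M'$ of dimension $n'\geq1$. There are dominant rational maps $\varpi\colon M\dashrightarrow M'$ and $F'\colon M'\dashrightarrow M'$ with $\varpi\circ F=F'\circ\varpi$. The product formula of Dinh and Nguy\^en~\cite{DN} states that
\[
\lambda_p(F)=\max_j\lambda_j(F')\,\lambda_{p-j}(F|\varpi),
\]
where the last factors are the relative dynamical degrees. If the maximum of the $\lambda_j(F')$ were attained twice, the same would be true for $F$. So $F'$ is cohomologically hyperbolic.

The order in $\e$ defines a divisorial valuation $v$ on $\C(M)$, and $v(g\circ F-g)>v(g)$ for all $g\neq0$. Its restriction to $\C(M')$ is non-trivial, since $F'$ is not the identity. By Abhyankar's inequality the restriction is divisorial, and we may choose $M'$ so that its centre is a prime divisor. The inequality for $v$ shows that a general point $o'$ of this divisor is a unipotent fixed point of $F'$. Let $X'$ be the iterative logarithm there.

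Near a general point $(0,w_0)$, the map $\varpi\circ\beta$ is holomorphic and sends $(0,w_0)$ to such a point $o'$. In suitable local coordinates it has the form
\[
(x_1,\dots,x_n)\mapsto(x_1^e,x_2,\dots,x_{n'}).
\]
Let $g\in\C(M')$ be regular at $o'$. The pullback of $X'g$ is $X(g\circ\varpi)$. This is a combination of the series $(Xh)\circ F^j$ with rational coefficients, so it is differentially algebraic over $\C\{x\}$. Expand the coefficients of a polynomial relation among its derivatives in the monomials $x_1^ix_{n'+1}^{j_{n'+1}}\cdots x_n^{j_n}$ with $0\leq i<e$. A non-zero term of this expansion is a relation over $\C\{x_1^e,x_2,\dots,x_{n'}\}$. Hence all components of $X'$ are differentially algebraic over the convergent series at $o'$. This contradicts \S\S\ref{lift}--\ref{div}, applied to $F'$. \qed

\section{Proofs of Theorem~\ref{thm2} and the Corollary}

\noindent
In the proof of Theorem~\ref{thm1}, hyperbolicity entered only through Lemma~\ref{height} and in~\S\ref{single}. We check both places under the hypotheses of Theorem~\ref{thm2}.

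Theorem~\ref{big} gives $q$ such that $A_0+A_{2q}-4A_q$ is big on the generic fibre of $\pi$. We may take $Y$ projective. On a model on which $\pi$ is also resolved, $k(A_0+A_{2q}-4A_q)+\pi^*A'$ has a non-zero section for some $k\geq1$ and some ample $A'$ on $Y$. The last term contributes nothing to the characteristic of a curve in a fibre. So Lemma~\ref{height} holds for all $\psi$ for which $\pi\circ\psi$ is constant. These are the only curves to which we applied it. Indeed, $X$ annihilates $\pi^*\C(Y)$, and by the injectivity of evaluation so does~$V$.

In \S\ref{single} we use the field generated by the $h\circ F^j$ over $\pi^*\C(Y)$. Since $\pi^*\C(Y)$ is algebraically closed in $\C(M)$, the geometric generic fibre of $M'\dashrightarrow Y$ is irreducible of positive dimension. By the product formula on the fibres, $F'$ is cohomologically hyperbolic on it. The rest of the argument is unchanged. This proves Theorem~\ref{thm2}. \qed

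\begin{proof}[Proof of the Corollary]
Suppose that $I$ is a non-constant invariant meromorphic germ, and let $v$ be its Hamiltonian vector field. The iterates of $F$ preserve $I$ and $v$, hence so does the formal flow. Therefore $X=av$ with $va=0$.

Work in the chart of \S\ref{chart} near a general point $(0,w_0)$. There $v=\e^k(v_1\delta_1+v_2\delta_2)$, where $v_1$, $v_2$ are holomorphic and do not both vanish. So $b=a\e^k$ is a formal power series without constant term. For $g=\log\e$ and for $g=w$ we have
\[
g\circ F-g=\sum_{j\geq1}\frac{b^j}{j!}\,\e^{-kj}v^jg .
\]
The right side is a convergent series in $\e$, $w-w_0$ and an independent variable $b$. Indeed, it is obtained by solving the holomorphic system
\[
\frac{du}{db}=u^{k+1}v_1(\e u,w'),\qquad\frac{dw'}{db}=u^kv_2(\e u,w'),\qquad u(0)=1,\quad w'(0)=w.
\]
For one of the two choices of $g$, the coefficient of $b$ is a unit. By the implicit function theorem $b$ converges, and so $X$ converges near $(0,w_0)$. The coefficient of $\e^j$ in $(Xz_i)\circ\beta$ is a polynomial in $w$ of degree at most $j$, bounded by $C^j$ on a disc. Its coefficients thus obey a bound of the same form. So $Xz_i$ converges at $o$, contradicting Theorem~\ref{thm1}.
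\end{proof}

\begin{rem}
In several variables, divergence does not imply differential transcendence for entire maps. Let $v(\tau)=e^{-\tau^2}$ and consider the automorphism
\[
F(\e,\tau,y)=\Big(\e,\ \tau+\e,\ y+\int_0^1e^{-2\pi is}\,v(\tau+s\e)\,ds\Big)
\]
of $\C^3$, which has a unipotent fixed point at $0$. The divergent series
\[
u=-\sum_{k\geq0}\frac{\e^k\,v^{(k)}(\tau)}{(2\pi i)^{k+1}}
\]
satisfies $\e u_\tau=2\pi iu+v$. Hence $y-u$ is invariant under $F$, and
\[
\itlog(F)=\e\,\partial_\tau+(2\pi iu+v)\,\partial_y .
\]
The recurrence for the Hermite polynomials gives $2\e u_\e=-\partial_\tau(u_\tau+2\tau u)$. So all derivatives of $u$ lie in $\C(\e,\tau,u,v)$, and $\itlog(F)$ is differentially algebraic even over the polynomials.
\end{rem}

\end{document}
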